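\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\H{{\mathbb H}}
\def\1{{\bf 1}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\sE{{\mathcal E}}
\def\sS{{\mathcal S}}
\def\eps{\varepsilon}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title{\Large\bf Ratio Limits of Heat Kernels for Fractional Laplacians\\ in Unbounded Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_D(t,x,y)$ be the Dirichlet heat kernel of $(-\Delta)^{\alpha/2}$ in an arbitrary unbounded open set $D\subset\R^d$. We show that, as $t\to\infty$, it is asymptotic to a function of $t$ times $h(x)h(y)$ whenever $d+\alpha\le 3$ or the bottom of the spectrum is zero, and we identify $h$. When $d+\alpha\le3$, any bounded potential may be added. When $d+\alpha>3$, we construct a smooth domain in which ratios of the heat kernel do not converge. Thus the analog of Davies' strong ratio limit conjecture holds in every open set if and only if $d+\alpha\le3$. The main ingredient is a Liouville theorem: for $d+\alpha\le3$, a fractional Schr\"odinger equation with an arbitrary bounded potential has, up to a constant factor, at most one positive solution vanishing outside $D$.
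\end{abstract}

\section{Introduction}

Let $d\ge1$ and $0<\alpha<2$, and let $X$ be the symmetric $\alpha$-stable process in $\R^d$, that is, the L\'evy process with generator $-(-\Delta)^{\alpha/2}$. Throughout, $\beta:=d+\alpha$. The jump density of $X$ is $\nu(z)=c_*|z|^{-\beta}$, and its transition density satisfies
\begin{equation}\label{E:free}
p(t,x,y)\asymp t^{-d/\alpha}\wedge \frac{t}{|x-y|^{\beta}} .
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between two positive constants.

For a nonempty open set $D$, let $\tau_D$ be the exit time from $D$, let $p_D$ be the transition density of $X$ killed at $\tau_D$, and let $\delta_D(x)$ be the distance from $x$ to $D^c$. For a bounded Borel function $V$, let $p_D^V$ be the heat kernel of $(-\Delta)^{\alpha/2}|_D+V$, and let $\lambda$ be the bottom of the spectrum of this operator in $L^2(D)$. The kernel $p_D^V$ is symmetric, continuous and strictly positive on $(0,\infty)\times D\times D$, and $p_D^V\le e^{t\|V\|_\infty}p$.

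Put $\H_a:=\{x:x_d>a\}$. An open set is half-space-like if, after an isometry, $\H_a\subset D\subset\H_0$ for some $a>0$. Chen and Tokle proved the following.

\begin{thm}[Theorems 1.2 and 1.3 of \cite{CT}]\label{T:CT}
Let $D$ be a $C^{1,1}$ open set. Put $\ell(t)=t^{1/\alpha}$ if $D$ is half-space-like, and $\ell(t)=1\wedge t^{1/\alpha}$ if $D^c$ is compact and $d>\alpha$. In either case, on $(0,\infty)\times D\times D$,
$$
p_D(t,x,y)\asymp\Big(1\wedge\frac{\delta_D(x)}{\ell(t)}\Big)^{\alpha/2}\Big(1\wedge\frac{\delta_D(y)}{\ell(t)}\Big)^{\alpha/2}p(t,x,y).
$$
\end{thm}

For fixed $x,y$ and large $t$, the right side is comparable to a function of $t$ times a product $h(x)h(y)$. The same is true in bounded $C^{1,1}$ sets \cite{CKS}. Two-sided bounds have also been found for fat sets \cite{BGR} and horn-shaped regions \cite{CKW}, and exact asymptotics for cones \cite{BPW,BKLP}; see also \cite{Kw,KMPW} on large time behavior. In this paper we decide whether this separation of variables is exact, and whether it holds in all open sets.

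For second order operators the question is due to Davies \cite{Da}, who conjectured that the heat kernel of a noncompact manifold has the \emph{strong ratio limit property}. In our setting the property reads
\begin{equation}\label{E:SRLP}
\lim_{t\to\infty}\frac{p_D(t,x,y)}{p_D(t,x_0,x_0)}\quad\hbox{exists for all }x,y\in D,
\end{equation}
where $x_0\in D$ is a reference point. Cases in which the conjecture holds are discussed in \cite{Pi}. Kozma \cite{Ko} disproved it on a graph, and Li \cite{Li} recently did so on a manifold with two ends. For the fractional Laplacian the answer turns out to depend on $d$ and $\alpha$. For $\mu\le\lambda$, define
$$
L_\mu(x):=\int_0^\infty\!\!\int_D e^{\mu t}p_D^V(t,x,y)\,dy\,dt .
$$
Our two main theorems follow. The meaning of ``solution'' is fixed in Section \ref{S:limit}.

\begin{thm}\label{T:limit}
Let $D\subset\R^d$ be an unbounded open set and let $V$ be bounded. Suppose that $d+\alpha\le3$, or that $V\ge\lambda$ on $D$. Then there is a continuous function $h>0$ on $D$ such that, for every $s\in\R$,
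$$
\lim_{t\to\infty}\frac{p^V_D(t+s,x,y)}{p^V_D(t,x_0,y_0)}=e^{-\lambda s}\,\frac{h(x)h(y)}{h(x_0)h(y_0)}
$$
locally uniformly in $x,y,x_0,y_0\in D$. Moreover, exactly one of the following holds.
\begin{description}
\item{\rm(i)} $L_\lambda\equiv\infty$, and $h$ is, up to a constant factor, the only positive solution of $(-\Delta)^{\alpha/2}h+Vh=\lambda h$ in $D$ that vanishes outside $D$.
\item{\rm(ii)} $L_\lambda$ is finite, and $h$ is a multiple of $L_\lambda$.
\end{description}
\end{thm}

\begin{thm}\label{T:counter}
Suppose $d+\alpha>3$. There is a connected smooth open set $D\subset\R^d$, obtained from an infinite cylinder by removing a sequence of disjoint closed balls, for which \eqref{E:SRLP} fails for every choice of $x_0$.
\end{thm}

In a bounded open set the spectrum is discrete, and \eqref{E:SRLP} follows from the eigenfunction expansion. Hence the two theorems give a complete answer.

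\begin{corollary}\label{C:iff}
The strong ratio limit property holds in every open subset of $\R^d$ if and only if $d=1$, or $d=2$ and $\alpha\le1$.
\end{corollary}

When $V=0$, the second hypothesis of Theorem \ref{T:limit} says that $\lambda=0$. So in every dimension the theorem covers all open sets that contain arbitrarily large balls, however irregular. In this case $L_0(x)=\E_x\tau_D$, and in alternative (ii) the limit is not harmonic. For half-space-like sets we can also identify the time factor.

\begin{corollary}\label{C:half}
Let $D$ be any open set with $\H_a\subset D\subset\H_0$, and let $e_d=(0,\dots,0,1)$. Then
$$
\lim_{t\to\infty}\frac{p_D(t,x,y)}{p_{\H_0}(t,e_d,e_d)}=h(x)h(y),\qquad x,y\in D,
$$
where $h$ is the positive $\alpha$-harmonic function of Theorem \ref{T:limit}, normalized so that $h(x)/x_d^{\alpha/2}\to1$ as $x_d\to\infty$.
\end{corollary}

Theorem \ref{T:limit} rests on the following Liouville theorem. The constant $c$ in it records mass that escapes to infinity and is still felt through long jumps.

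\begin{thm}\label{T:Liouville}
Let $D$ be an unbounded open set, let $V$ be bounded and let $\mu\le\lambda$. Suppose that $d+\alpha\le3$, or that $V\ge\mu$ on $D$. Consider nonzero solutions $h\ge0$ of
\begin{equation}\label{E:eq}
(-\Delta)^{\alpha/2}h+Vh=\mu h+c\ \hbox{ in }D,\qquad h=0\ \hbox{ outside }D,
\end{equation}
where $c\ge0$ is a constant that may depend on $h$. Any two such solutions are proportional. If $c>0$ then $h=cL_\mu$, and if $c=0$ then $L_\mu\equiv\infty$.
\end{thm}

Nothing like this is true for the Laplacian, since both $e^{x}$ and $e^{-x}$ solve $-h''+h=0$. The threshold can be understood from a tube. There the process, conditioned to survive, resembles a one-dimensional random walk with jump density $|z|^{-d-\alpha}$, whose variance is finite exactly when $d+\alpha>3$. A recurrent walk on the line, killed on a finite set, has two extreme positive harmonic functions if its variance is finite, and one otherwise \cite{Sp}. Theorem \ref{T:Liouville} says that no open set and no bounded potential can do worse than the tube.

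Deducing ratio limits from uniqueness of positive solutions is an established strategy; see \cite{Pi}. For $V=0$ and $\mu=0$, Theorem \ref{T:Liouville} is essentially contained in the work of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, which is based on the uniform boundary Harnack principle (see \cite{CC} for more general operators). That principle does not apply at large scales when $V-\mu$ is negative, as it is whenever $V=0$ and $\mu=\lambda>0$. Our substitute is a bound on the flux between a subsolution and a Green potential, Proposition \ref{P:flux}. Its proof uses a quotient of solutions, as in \cite{BCN}, and a radial cutoff fitted to a weight, a device used in \cite{BS} for degenerate elliptic equations. In the counterexample two ends dominate in turn, as in \cite{Ko}. Its analysis follows Spitzer's treatment of the potential kernel \cite{Sp}, and Proposition \ref{P:obstacle}(i) is an analog of a formula of Uchiyama \cite{Uc} for random walks.

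Theorems \ref{T:limit}, \ref{T:Liouville} and \ref{T:counter} are proved in Sections \ref{S:limit}, \ref{S:Liouville} and \ref{S:counter}, respectively. The letter $C$ denotes a positive constant that may change from line to line. We write $B_R$ for the ball $B(0,R)$, $u^\pm$ for the positive and negative parts of $u$, and $\ip{\cdot,\cdot}$ for the $L^2$ inner product.

\section{Ratio limits in unbounded open sets}\label{S:limit}

Let $\F:=H^{\alpha/2}(\R^d)$ and
$$
\sE(u,v):=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,\nu(x-y)\,dx\,dy .
$$
For an open set $U$, let $\F_U$ be the closure of $C_c^\infty(U)$ in $\F$. It consists of the elements of $\F$ that vanish quasi-everywhere outside $U$ \cite{FOT}. In particular, if $u\in\F$ and $0\le u\le v\in\F_U$, then $u\in\F_U$. Put
$$
\omega(y):=(1+|y|)^{-\beta},\qquad T_R(u):=\int\frac{|u(y)|}{(R+|y|)^{\beta}}\,dy .
$$
Let $\sS_U$ be the class of locally bounded functions $u$ on $\R^d$ such that $T_1(u)<\infty$ and $\phi u\in\F_U$ for every compactly supported Lipschitz function $\phi$. A \emph{test function on $U$} is a nonnegative bounded element of $\F_U$ with bounded support.

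Fix $\mu\le\lambda$, and put $W:=(V-\mu)\1_D$ and $Q(u,\zeta):=\sE(u,\zeta)+\int Wu\zeta$. Then $Q(u,u)\ge0$ on $\F_D$. For $u\in\sS_{\R^d}$ and a test function $\zeta$, the integrals in $Q(u,\zeta)$ converge absolutely. We write $\A u\le F$ in $U$ if $Q(u,\zeta)\le\int F\zeta$ for all test functions $\zeta$ on $U$, and similarly for $\ge$ and $=$. A \emph{solution} of \eqref{E:eq} is a function $h\in\sS_D$ with $\A h=c$ in $D$.

We use the following interior estimate \cite[Corollary 2.5]{RS}. If $(-\Delta)^{\alpha/2}u=F$ in a ball $B$, then a H\"older norm of $u$ on any smaller concentric ball is at most $C(\|u\|_{L^\infty(B)}+\|F\|_{L^\infty(B)}+T_1(u))$. Solutions are always taken continuous in $D$.

\begin{lemma}\label{L:compact}
Let $u_n\in\sS_D$ be nonnegative and uniformly bounded on each ball, with $\int u_n\omega\to N<\infty$. Suppose that $\A u_n=F_n$ in $D\cap B_{R_n}$, where $R_n\to\infty$ and $F_n$ converges to a constant $c_0$ uniformly on bounded subsets of $D$. Then a subsequence converges locally uniformly in $D$ to some $h\in\sS_D$, and
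$$
\A h=c_0+c_*\Big(N-\int h\omega\Big)\quad\hbox{in }D,\qquad\hbox{where } N-\int h\omega\ge0 .
$$
\end{lemma}

\begin{proof}
The interior estimate gives a convergent subsequence, and $\int h\omega\le N$ by Fatou's lemma. For a compactly supported Lipschitz $\phi$,
$$
\sE(\phi u_n,\phi u_n)=\sE(u_n,\phi^2u_n)+\frac12\iint(\phi(x)-\phi(y))^2u_n(x)u_n(y)\nu(x-y)\,dx\,dy
$$
is bounded in $n$. Hence $\phi u_n\to\phi h$ weakly in $\F_D$, and $h\in\sS_D$.

Let $\zeta$ be a test function on $D$, and take $\phi=1$ near its support. Then
$$
\sE(u_n,\zeta)=\sE(\phi u_n,\zeta)-\int(1-\phi)\,u_n\,(\nu*\zeta).
$$
Since $\nu*\zeta(y)/\omega(y)\to c_*\int\zeta$ as $|y|\to\infty$, the last integral converges to
$$
\int(1-\phi)\,h\,(\nu*\zeta)+c_*\Big(N-\int h\omega\Big)\int\zeta .
$$
This gives the equation for $h$.
\end{proof}

In the rest of this section $\mu=\lambda$, and $\A$ also denotes the self-adjoint operator on $L^2(D)$ with form $Q$. Let $P_t:=e^{-t\A}$, with kernel $k(t,x,y)=e^{\lambda t}p_D^V(t,x,y)$, and put
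$$
b(t):=\ip{P_t\omega,\omega}_{L^2(D)},\qquad k_x:=k(1,x,\cdot).
$$
By \eqref{E:free},
\begin{equation}\label{E:kx}
k_x\le C_R\,\omega\qquad\hbox{for }x\in D\cap B_R .
\end{equation}
The next two lemmas hold for all $d$, $\alpha$, $D$ and bounded $V$.

\begin{lemma}\label{L:spectral}
Let $\Phi(\xi)=\xi$, or $\Phi(\xi)=e^{-s\xi}-1$ with $s\in\R$. As $t\to\infty$,
$$
\sup_{|\zeta_1|,|\zeta_2|\le\omega}|\ip{\Phi(\A)P_t\zeta_1,\zeta_2}|=o(b(t)).
$$
In particular, $b(t+s)/b(t)\to1$.
\end{lemma}

\begin{proof}
If $|\zeta|\le\omega$, then $\ip{P_t\zeta,\zeta}\le b(t)$. If $b(t)$ decayed exponentially, so would $\ip{P_t\zeta,\zeta}$, at the same rate, for all $\zeta\in C_c(D)$. This is impossible, because $0$ is in the spectrum of $\A$. So $0$ is in the support of the spectral measure of $\omega$, and $e^{\eps t}b(t)\to\infty$ for every $\eps>0$. Splitting the spectrum at $\eps$ and using the Cauchy--Schwarz inequality, we get for large $t$
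$$
|\ip{\Phi(\A)P_t\zeta_1,\zeta_2}|\le b(t)\sup_{[0,\eps]}|\Phi|+C_\eps e^{-\eps t/2}.
$$
Now let $t\to\infty$ and then $\eps\to0$.
\end{proof}

For a solution $h\ge0$ of \eqref{E:eq}, define $\mathcal N(h):=\int h\omega+c/c_*$.

\begin{lemma}\label{L:subseq}
Let $0\le\zeta_n\le C\omega$, let $t_n\to\infty$, and put $u_n:=P_{t_n}\zeta_n/b(t_n)$. Along a subsequence, $u_n$ converges locally uniformly in $D$ to a solution $h\ge0$ of \eqref{E:eq} with $c\ge0$, and $\mathcal N(h)=\lim\int u_n\omega$. If $\mathcal N(h)>0$, then $h>0$ everywhere in $D$.
\end{lemma}

\begin{proof}
We have $\int u_n\omega\le C$, and
$$
u_n(x)=\frac{\ip{P_{t_n-1}\zeta_n,k_x}}{b(t_n)},\qquad \A u_n(x)=\frac{\ip{\A P_{t_n-1}\zeta_n,k_x}}{b(t_n)} .
$$
By \eqref{E:kx} and Lemma \ref{L:spectral}, the $u_n$ are uniformly bounded on balls, and $\A u_n\to0$ uniformly on bounded subsets of $D$. So Lemma \ref{L:compact} applies.

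If $h=0$, then $c=0$ and $\mathcal N(h)=0$. Lemma \ref{L:spectral} also gives $P_1u_n-u_n\to0$ pointwise, so $h\ge P_1h$ by Fatou's lemma. Thus $h>0$ in $D$ unless $h=0$.
\end{proof}

We record a consequence for use in Section \ref{S:counter}. Let $0\le\zeta\le C\omega$ be a nonzero element of $L^2(D)$. Then $\ip{P_t\zeta,\zeta}\,b(t)\ge\ip{P_t\omega,\zeta}^2$, and Lemma \ref{L:subseq} with $\zeta_n=\omega$ gives $\liminf_t\ip{P_t\omega,\zeta}/b(t)>0$. Hence
\begin{equation}\label{E:comparable}
\ip{P_t\zeta,\zeta}\asymp b(t)\quad\hbox{and}\quad k(t,x_0,x_0)\asymp b(t)\qquad\hbox{for large }t,
\end{equation}
where the second statement comes from $\zeta=k_{x_0}$.

We now prove Theorem \ref{T:limit}, assuming Theorem \ref{T:Liouville}.

\begin{proof}[Proof of Theorem \ref{T:limit}]
By Theorem \ref{T:Liouville}, there is at most one solution $h\ge0$ of \eqref{E:eq} with $c\ge0$ and $\mathcal N(h)=1$. Lemma \ref{L:subseq} with $\zeta_n=\omega$ shows that it exists, that it is positive, and that $P_t\omega/b(t)\to h$ locally uniformly in $D$.

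Let $t_n\to\infty$ and $y_n\to y\in D$, and apply Lemma \ref{L:subseq} with $\zeta_n=k_{y_n}$. Here
$$
u_n=\frac{k(t_n+1,\cdot,y_n)}{b(t_n)}\qquad\hbox{and}\qquad\int u_n\omega=\frac{P_{t_n+1}\omega(y_n)}{b(t_n)}\to h(y).
$$
By uniqueness, every limit point of $u_n$ equals $h(y)h$. Therefore
\begin{equation}\label{E:asymp}
\lim_{t\to\infty}\frac{e^{\lambda t}p^V_D(t,x,y)}{b(t)}=h(x)h(y)\qquad\hbox{locally uniformly in }D\times D .
\end{equation}
Since $b(t+s)/b(t)\to1$, the ratio limit follows. Alternatives (i) and (ii) are the cases $c=0$ and $c>0$ of Theorem \ref{T:Liouville}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:half}]
Here $V=0$ and $\lambda=0$. Put $\pi(t):=p_{\H_0}(t,e_d,e_d)$. It is well known that $(x_d^+)^{\alpha/2}$ solves \eqref{E:eq} in $\H_0$ with $c=0$. So Theorem \ref{T:limit} gives $p_{\H_a}(t,x,x)/\pi(t)\to(x_d-a)^\alpha$ for $x_d>a$, and likewise for $\H_0$. Let $h$ and $b$ be as in \eqref{E:asymp} for $D$. By domain monotonicity, for $x_d>a$,
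$$
(x_d-a)^\alpha\le h(x)^2\liminf_{t\to\infty}\frac{b(t)}{\pi(t)}\le h(x)^2\limsup_{t\to\infty}\frac{b(t)}{\pi(t)}\le x_d^\alpha .
$$
Letting $x_d\to\infty$ shows that $b/\pi$ has a positive finite limit, and gives the normalization. Finally, $\E_x\tau_D\ge\E_x\tau_{\H_a}=\infty$ for $x_d>a$, so we are in alternative (i).
\end{proof}

\section{Positive solutions in unbounded open sets}\label{S:Liouville}

This section proves Theorem \ref{T:Liouville}, whose hypotheses are in force throughout. Thus $\beta\le3$ or $W\ge0$.

Let $D_R:=D\cap B_R$, with $R$ so large that $D_R\neq\emptyset$. The form $Q$ is coercive on $\F_{D_R}$. Otherwise, by compactness, $Q(u,u)=0$ for some nonzero $u\ge0$ in $\F_{D_R}$. As $Q\ge0$ on $\F_D$, we would have $Q(u,\zeta)=0$ for all $\zeta\in\F_D$. But $Q(u,\zeta)<0$ if $\zeta\ge0$ is nonzero and supported in $D\setminus\overline{B_R}$.

Hence for bounded $F\ge0$ the function
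$$
G_RF:=\int_0^\infty\!\!\int e^{\mu t}p^V_{D_R}(t,\cdot,y)F(y)\,dy\,dt
$$
is a bounded element of $\F_{D_R}$ with $\A G_RF=F$ in $D_R$. It increases with $R$, and $G_R1\uparrow L_\mu$. Given a nonzero $f\ge0$ in $C_c^\infty(D)$, we put $R_j:=8^j$ and
$$
g:=\sup_RG_Rf,\qquad \gamma_j:=\int_{R_j/2\le|x|<4R_j}g,\qquad \Gamma_j:=\int_{|x|<4R_j}g .
$$
Note that $\Gamma_j=\Gamma_{j-1}+\gamma_j$, and that $\int g=\int fL_\mu$ by symmetry. The key estimate is the following.

\begin{prop}\label{P:flux}
Let $v\in\sS_D$ be nonnegative, with $\A v\le0$ in $\R^d$. Then for all large $j$,
$$
\int fv\le C\,T_{R_j}(v)\,(\Gamma_j+j\gamma_j),
$$
where $C$ depends only on $d$, $\alpha$ and $\|W\|_\infty$.
\end{prop}

We first derive the theorem from this proposition and two elementary lemmas. The first is Kato's inequality, with the gain that comes from jumps between the sets $\{u>0\}$ and $\{u<0\}$.

\begin{lemma}\label{L:Kato}
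Let $U$ be open, let $u\in\sS_U$, and suppose $\A u=F$ in $U$ with $F$ bounded. Put $\tau(R):=T_R(u^+)\wedge T_R(u^-)$. Then
$$
\A u^+\le F\1_{\{u>0\}}-c_*\,\tau(1+|x|)\qquad\hbox{in }\R^d .
$$
\end{lemma}

\begin{proof}
Let $\eta_\eps(t):=1\wedge(t^+/\eps)$ and $\Psi_\eps(t):=\int_0^t\eta_\eps$. If $\zeta$ is a test function on $\R^d$, then $\zeta\eta_\eps(u)$ is a test function on $U$. Expanding the integrand gives
$$
\sE(u,\zeta\eta_\eps(u))=\sE(\Psi_\eps(u),\zeta)+\iint\zeta(x)K_\eps(x,y)\nu(x-y)\,dx\,dy,
$$
where
$$
K_\eps(x,y):=\Psi_\eps(u(y))-\Psi_\eps(u(x))-\eta_\eps(u(x))(u(y)-u(x)).
$$
By convexity, $K_\eps\ge0$. As $\eps\to0$, $K_\eps(x,y)$ tends to $u^-(y)$ if $u(x)>0$, and to $u^+(y)$ otherwise. Also $\nu(x-y)\ge c_*(1+|x|+|y|)^{-\beta}$. The result follows from the equation, dominated convergence and Fatou's lemma.
\end{proof}

\begin{lemma}\label{L:comparison}
Let $w\in\sS_D$ be nonnegative, with $\A w\ge F$ in $D$ for a bounded $F\ge0$. Then $G_RF\le w$ for all $R$. Consequently, $\int Fg\le\int fw$.
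\end{lemma}

\begin{proof}
Let $u:=G_RF-w$. Then $u^+$ is a test function on $D_R$, and $Q(u^+,u^+)\le Q(u,u^+)\le0$. So $u^+=0$ by coercivity. The second claim follows from $\int F\,G_Rf=\int f\,G_RF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Liouville}]
Let $u\in\sS_D$ satisfy $\A u=0$ in $D$. By Lemma \ref{L:Kato}, Proposition \ref{P:flux} applies to $u^+$ and to $u^-$.

\medskip
\emph{Step 1}: If $\int g<\infty$, then $\int f|u|=0$. Indeed, in this case $\Gamma_j$ is bounded and $\liminf j\gamma_j=0$, while $T_{R_j}(u)\to0$.

\medskip
\emph{Step 2}: If $u\le h$ for some $h\ge0$ in $\sS_D$ with $\A h\ge0$ in $D$, then $u$ does not change sign. Suppose it does. Choose $f$ so that $\int fu^+$ and $\int fu^-$ are both positive. Let $\tau$ be as in Lemma \ref{L:Kato}. The numbers $\tau_j:=\tau(R_j)$ are positive and decrease to $0$. By Proposition \ref{P:flux},
\begin{equation}\label{E:liminf}
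\liminf_{j\to\infty}\tau_j(\Gamma_j+j\gamma_j)>0 .
\end{equation}
On the other hand, $w:=h-u^+$ is nonnegative, and $\A w\ge c_*\tau(1+|x|)$ in $D$ by Lemma \ref{L:Kato}. Lemma \ref{L:comparison} gives $\int g(x)\tau(1+|x|)\,dx<\infty$. Since $\tau(5R)\ge5^{-\beta}\tau(R)$, it follows that each $\Gamma_j$ is finite and
$$
\sum_j\tau_j\gamma_j<\infty .
$$
Hence $\liminf j\tau_j\gamma_j=0$. Moreover, $\tau_j\Gamma_j\le\tau_j\Gamma_i+\sum_{n>i}\tau_n\gamma_n$ for $j>i$, so $\tau_j\Gamma_j\to0$. This contradicts \eqref{E:liminf}.

\medskip
\emph{Step 3}: Let $h_1,h_2$ be solutions as in the theorem, with constants $c_1,c_2$.

Suppose $c_1=c_2=0$. Choose $\theta>0$ with $\int(h_1-\theta h_2)\omega=0$. By Step 2, $h_1=\theta h_2$. Next take $f$ with $\int fh_1>0$. By Step 1, $\int fL_\mu=\infty$. The semigroup property gives $L_\mu(x)\ge e^{\mu}\int p_D^V(1,x,y)L_\mu(y)\,dy$, so $L_\mu\equiv\infty$.

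Suppose instead that, say, $c_2>0$. Lemma \ref{L:comparison} gives $c_2\int g\le\int fh_2<\infty$ for every $f$. By Step 1, the only $u\in\sS_D$ with $\A u=0$ in $D$ is $u=0$. Thus $c_2h_1=c_1h_2$. Also $G_R1\le h_2/c_2$, so Lemma \ref{L:compact} and dominated convergence show that $L_\mu\in\sS_D$ and $\A L_\mu=1$ in $D$. Hence $h_2=c_2L_\mu$.
\end{proof}

It remains to prove Proposition \ref{P:flux}. We need a mean value inequality, which is standard (compare \cite[Section 2]{Si}), and a good cutoff function.

\begin{lemma}\label{L:mean}
Let $d\ge2$. Suppose $w\in\sS_{\R^d}$ is nonnegative and $(-\Delta)^{\alpha/2}w\le K\ell^{-\alpha}w$ in $B(x_0,2\ell)$ in the sense of distributions, where $K\ge0$. Then
$$
w\le C(d,\alpha,K)\,\ell^\alpha\int\frac{w(y)}{(\ell+|x_0-y|)^{\beta}}\,dy\qquad\hbox{a.e. in }B(x_0,\ell).
$$
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $\ell=1$. Fix an integer $n>d/\alpha$. Let $\kappa\ge0$ be the Riesz kernel multiplied by a smooth radial cutoff that equals $1$ near $0$ and is supported in $B_{1/n}$. Then $(-\Delta)^{\alpha/2}\kappa=\delta_0-\rho$, where $\rho$ is a function with $|\rho|\le C\omega$. Convolving the hypothesis with $\kappa$ gives
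$$
w\le C\,\omega*w+K\,\kappa*w\qquad\hbox{a.e. in }B_{2-1/n}.
$$
Iterate this $n$ times. The claim follows because $\kappa*\omega\le C\omega$, and because the $n$-fold convolution of $\kappa$ is bounded with compact support.
\end{proof}

\begin{lemma}\label{L:cutoff}
Let $R\ge8$ and $S:=\{R/2\le|x|\le3R\}$. Let $w\in\sS_D$ be nonnegative, with $\A w\le0$ in $\{|x|>R/4\}$, and put $M:=\int_Sw$. There is a Lipschitz function $\phi:\R^d\to[0,1]$, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$, such that
$$
J:=\iint_{|x-y|<R/2}(\phi(x)-\phi(y))^2w(x)w(y)\nu(x-y)\,dx\,dy\le CM\big(T_R(w)+R^{-\beta}M\log R\big).
$$
\end{lemma}

\begin{proof}
For any such $\phi$, only pairs $x,y\in S$ contribute to $J$. We may assume $M>0$.

\medskip
\emph{Case 1}: $\beta>3$ and $W\ge0$. Take $\phi$ affine in $|x|$ for $R\le|x|\le2R$. Lemma \ref{L:mean} with $K=0$ and $\ell=R/8$ gives $w\le CR^\alpha T_R(w)$ on $S$. Hence
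$$
J\le CR^{-2}R^{2-\alpha}M\sup_Sw\le CM\,T_R(w).
$$

\medskip
\emph{Case 2}: $\beta<3$. Let $\bar w$ be the image of the measure $\1_Sw\,dx$ under $x\mapsto|x|$. By the weak type inequality for the maximal function on the line, there are an absolute constant $C_0$ and a set $E\subset(R,2R)$ with $|E|\ge R/2$ such that
\begin{equation}\label{E:good}
\bar w([s-r,s+r])\le C_0Mr/R\qquad\hbox{for all }s\in E\hbox{ and }r>0 .
\end{equation}
Define $\phi(x):=|E\cap(|x|,\infty)|/|E|$. If $I_{xy}$ is the interval with endpoints $|x|$ and $|y|$, then
$$
(\phi(x)-\phi(y))^2\le4R^{-2}|x-y|\,|E\cap I_{xy}| .
$$
If $s\in I_{xy}$ and $|x-y|<r$, then $|x|$ and $|y|$ both lie in $[s-r,s+r]$. So the pairs with $r/2\le|x-y|<r$ contribute to $J$ at most
\begin{equation}\label{E:dyadic}
CR^{-2}r^{1-\beta}\int_E\bar w([s-r,s+r])^2\,ds\le Cr^{3-\beta}R^{-3}M^2 .
\end{equation}
Summing over dyadic $r\le R$ gives $J\le CR^{-\beta}M^2$.

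\medskip
\emph{Case 3}: $\beta=3$, that is, $d=2$ and $\alpha=1$. Use the same $\phi$ as in Case 2. By \eqref{E:dyadic}, the pairs with $|x-y|\ge1$ contribute at most $CR^{-3}M^2\log R$.

If $|x-y|<1$ and $\phi(x)\ne\phi(y)$, then $|x|$ is within distance $1$ of some $s\in E$. Apply Lemma \ref{L:mean} with $\ell=1$ and $K=\|W\|_\infty$, and treat $S$ and $S^c$ separately. For almost every such $x$, \eqref{E:good} gives
$$
w(x)\le C\int\frac{\bar w(d\rho)}{(1+|s-\rho|)^{3}}+CT_R(w)\le C\Big(\frac MR+T_R(w)\Big).
$$
Since $\phi$ is $(2/R)$-Lipschitz and $|z|^2\nu(z)$ is locally integrable, these pairs contribute at most $CR^{-2}M(M/R+T_R(w))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:flux}]
Let $R=R_j\ge8$ be so large that $f$ is supported in $B_{R/4}$. We may assume that $T:=T_R(v)>0$ and $\Gamma_j<\infty$. Fix $\gamma>\gamma_j$ and put
$$
\hat g:=G_{4R}f\le g,\qquad\theta:=R^\beta T/\gamma,\qquad w:=v+\theta\hat g .
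$$
By Lemma \ref{L:Kato}, $\A w\le\theta f$ in $\R^d$. Let $\phi$, $M$ and $J$ be given by Lemma \ref{L:cutoff}. Then $M\le CR^\beta T$ and $T_R(w)\le T(1+\Gamma_j/\gamma)$, so
\begin{equation}\label{E:J}
J/\theta\le CT(\Gamma_j+j\gamma).
\end{equation}

Let $\chi:=v/w\in[0,1]$, with $\chi:=0$ where $w=0$, and define
$$
\psi:=0\vee(2\phi+\chi-1)\wedge1 .
$$
Then $\psi=1$ where $\phi=1$, and $\psi=0$ where $\phi=0$. The products $\psi v$ and $\psi\hat g$ are locally Lipschitz functions of $(v,\hat g,\phi)\in[0,\infty)^2\times[0,1]$. They are supported in $\overline{B_{2R}}$, and are dominated by $v$ and $\hat g$ respectively. So both are test functions on $D_{4R}$. Since $Q(v,\psi\hat g)\le0$,
\begin{align}
\int fv=Q(\hat g,\psi v)&\le Q(\hat g,\psi v)-Q(v,\psi\hat g)\notag\\
&=\frac12\iint(\psi(x)-\psi(y))\big(\hat g(x)v(y)-\hat g(y)v(x)\big)\nu(x-y)\,dx\,dy .\label{E:flux}
\end{align}
The terms containing $W$ have cancelled. We split the last integral in two.

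For $|x-y|\ge R/2$, bound the factor multiplying $\nu$ by $\psi(x)\hat g(x)v(y)+\psi(y)\hat g(y)v(x)$. If also $|x|\le2R$, then $\nu(x-y)\le C(R+|y|)^{-\beta}$. So these pairs contribute at most $C\Gamma_jT$.

For $|x-y|<R/2$, write $\delta u:=u(x)-u(y)$. We have
$$
\theta\big(\hat g(x)v(y)-\hat g(y)v(x)\big)=-w(x)w(y)\,\delta\chi .
$$
Since $\psi$ is a nondecreasing $1$-Lipschitz function of $2\phi+\chi$, we have $\delta\psi\,(2\delta\phi+\delta\chi)\ge(\delta\psi)^2$. Therefore
$$
-\delta\psi\,\delta\chi\le2\,\delta\psi\,\delta\phi-(\delta\psi)^2\le(\delta\phi)^2 .
$$
So these pairs contribute at most $J/(2\theta)$ to \eqref{E:flux}. Use \eqref{E:J} and let $\gamma\downarrow\gamma_j$.
\end{proof}

\section{Failure of ratio limits in a perforated cylinder}\label{S:counter}

In this section $V=0$ and $\beta>3$, so that $d\ge2$. Write $x=(x_1,x')$, let $B'$ be the unit ball of $\R^{d-1}$, and put
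$$
\Omega:=\R\times B',\qquad\Omega_0:=\{x:|x'|\le1/2\}.
$$
Let $\lambda_0$ and $\varphi>0$ be the first eigenvalue and the $L^2$-normalized ground state of the $(d-1)$-dimensional Dirichlet fractional Laplacian in $B'$. Then $e^{\lambda_0t}\varphi(X'_t)\1_{\{t<\tau_\Omega\}}$ is a martingale. The corresponding Doob transform $Y$ is a conservative strong Markov process in $\Omega$. It is symmetric with respect to $m(dx):=\varphi(x')^2dx$, with density
$$
\tilde p(t,x,y)=\frac{e^{\lambda_0t}p_\Omega(t,x,y)}{\varphi(x')\varphi(y')} .
$$
From now on, $\P$ and $\E$ refer to $Y$, and $Y^1$ is its first coordinate. Let $\tilde P_t$ and $U^q$ be its semigroup and resolvent, and let $u^q$ be the kernel of $U^q$.

An \emph{obstacle} is a finite union $K$ of disjoint closed balls, centered on the $x_1$-axis and with radii in $(0,1/2]$, one of which is $\overline{B_{1/2}}$. Let $T_K$ be the entrance time of $K$. Let $\tilde P^K_t$ and $G_K^q$ be the semigroup and resolvent of $Y$ killed at $T_K$. Put
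$$
I_K(t,f):=\ip{\tilde P_t^Kf,f}_{L^2(m)}=e^{\lambda_0t}\iint p_{\Omega\setminus K}(t,x,y)\,f(x)\varphi(x')\,f(y)\varphi(y')\,dx\,dy .
$$
Fix $f_0\ge0$ in $C_c^\infty(B_{1/2})$ with $\int f_0\,dm=1$, and put $f_z(x):=f_0(x-ze_1)$ for $z\in\R$. Below, $f$ always denotes one of the $f_z$ whose support is disjoint from $K$.

\begin{prop}\label{P:obstacle}
There are a constant $\sigma>0$ and, for each obstacle $K$, numbers $\ell_\pm^K(f)\ge0$ with the following properties.
\begin{description}
\item{\rm(i)} $\displaystyle\lim_{q\downarrow0}\sqrt q\int_0^\infty te^{-qt}I_K(t,f)\,dt=\frac\sigma2\big(\ell^K_+(f)^2+\ell^K_-(f)^2\big)$.
\item{\rm(ii)} $\ell_\pm^K(f_z)=z^\pm/\sigma^2+o(|z|)$ as $|z|\to\infty$.
\item{\rm(iii)} Let $0<\vartheta<1$. For large $z>0$ there are radii $r(z)\in(0,1/2)$ such that the obstacles $K(z):=K\cup\overline{B(ze_1,r(z))}$ satisfy, for each fixed $f$,
$$
\ell_+^{K(z)}(f)\to\vartheta\,\ell_+^K(f)\quad\hbox{and}\quad\ell_-^{K(z)}(f)\to\ell_-^K(f)\qquad\hbox{as }z\to\infty .
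$$
The same holds as $z\to-\infty$, with the signs exchanged.
\end{description}
\end{prop}

In words, each end of the cylinder contributes one term to the heat kernel at large times, and a small distant hole damps the term of its own end only.

\begin{proof}[Proof of Theorem \ref{T:counter}]
Let $K_0:=\overline{B_{1/2}}$. By (ii), we can fix $z_0\ge2$ so that $f^+:=f_{z_0}$ and $f^-:=f_{-z_0}$ satisfy, for $K=K_0$,
\begin{equation}\label{E:invariant}
\ell_+^K(f^+)>10\,\ell_+^K(f^-)\qquad\hbox{and}\qquad\ell_-^K(f^-)>10\,\ell_-^K(f^+).
\end{equation}
Suppose an obstacle $K$ satisfies \eqref{E:invariant}. By (iii) with $\vartheta$ small, we can add a ball arbitrarily far to the right so that the new obstacle $K'$ satisfies \eqref{E:invariant} and also $\ell_-^{K'}(f^-)>10\,\ell_+^{K'}(f^+)$. For $K'$, the limit in (i) for $f^+$ is then less than $1/50$ of the limit for $f^-$. As $\int_0^{t_0}te^{-qt}I_{K'}(t,f)\,dt$ stays bounded for each fixed $t_0$, there are arbitrarily large $t$ with
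$$
I_{K'}(t,f^+)<\tfrac12I_{K'}(t,f^-).
$$
Adding a ball far to the left gives the same conclusion with $f^+$ and $f^-$ exchanged.

Alternate these two steps. We obtain obstacles $K_0\subset K_1\subset\cdots$, whose new balls tend to infinity, and times $t_n>n$ such that $I_{K_n}(t_n,f^+)/I_{K_n}(t_n,f^-)$ is less than $1/2$ for odd $n$ and greater than $2$ for even $n$. Removing any further set contained in $\{|x_1|\ge Z\}$ changes $I_{K_n}(t_n,f^\pm)$ by at most
$$
\|f_0\|_\infty\,\P_{f^\pm m}\Big(\sup_{s\le t_n}|Y^1_s|\ge Z\Big),
$$
which tends to $0$ as $Z\to\infty$. So we can place all later balls so far away that the inequality at time $t_n$ persists for $K_\infty:=\bigcup_nK_n$.

Let $D:=\Omega\setminus K_\infty$. This is a connected smooth open set, and $I_{K_\infty}(t,f^+)/I_{K_\infty}(t,f^-)$ has no limit. Suppose that \eqref{E:SRLP} holds for $D$. By \eqref{E:kx} and \eqref{E:comparable}, the ratios in \eqref{E:SRLP} are bounded on compact sets for large $t$. By dominated convergence,
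$$
\frac{e^{-\lambda_0t}I_{K_\infty}(t,f^\pm)}{p_D(t,x_0,x_0)}
$$
converges for both signs, and the limits are positive by \eqref{E:comparable}. This is a contradiction.
\end{proof}

The proof of Proposition \ref{P:obstacle} starts from the resolvent of the full cylinder. For a finite signed measure $\eta$, put $U^q\eta:=\int u^q(x,\cdot)\eta(dx)$ and $\hat\eta(\xi):=\int e^{-i\xi x_1}\eta(dx)$.

\begin{lemma}\label{L:kernel}
There are $\sigma,\delta>0$ and a function $\Lambda$ on $[-\delta,\delta]$, with $\Lambda(\xi)\asymp\xi^2$ and $\Lambda(\xi)/\xi^2\to\sigma^2$ as $\xi\to0$, such that the following hold as $q\downarrow0$.
\begin{description}
\item{\rm(a)} Uniformly over finite signed measures $\eta$ on $\Omega_0$,
$$
\|\tilde P_1U^q\eta\|_{L^2(m)}=\Big(\frac1{2\pi}\int_{-\delta}^\delta\frac{|\hat\eta(\xi)|^2}{(q+\Lambda(\xi))^2}\,d\xi\Big)^{1/2}+O(|\eta|(\Omega_0)).
$$
\item{\rm(b)} Uniformly on compact subsets of $\Omega_0\times\Omega_0$,
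$$
u^q(x,y)=\kappa(q)+\int_0^2e^{-qt}\tilde p(t,x,y)\,dt-a(x_1-y_1)+r(x,y)+o(1).
$$
Here $2\sigma\sqrt q\,\kappa(q)\to1$, and $a$ is an even $C^1$ function with $a'(s)\to\pm1/(2\sigma^2)$ as $s\to\pm\infty$. The function $r$ is bounded and tends to $0$ uniformly as $|x_1-y_1|\to\infty$.
\end{description}
\end{lemma}

\begin{proof}
The Fourier transform in $x_1$ decomposes $(-\Delta)^{\alpha/2}|_\Omega-\lambda_0$ into operators $A_\xi$ on $L^2(B')$. The form of $A_\xi$ is given by the multiplier $(\xi^2+|\zeta|^2)^{\alpha/2}-\lambda_0$, $\zeta\in\R^{d-1}$, on functions vanishing outside $B'$.

Fix $0<\eps<1\wedge(\beta-3)$. We have
$$
0\le\frac\alpha2\xi^2|\zeta|^{\alpha-2}-\Big((\xi^2+|\zeta|^2)^{\alpha/2}-|\zeta|^\alpha\Big)\le C|\xi|^{2+\eps}|\zeta|^{\alpha-2-\eps}.
$$
The function $|\zeta|^{\alpha-2-\eps}$ is locally integrable on $\R^{d-1}$, and the Fourier transform maps $L^2(B')$ boundedly into $L^2\cap L^\infty$. Hence, for some $\sigma>0$,
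$$
0\le A_\xi-A_0\le C\xi^2,\qquad\ip{(A_\xi-A_0)\varphi,\varphi}=\sigma^2\xi^2+O(|\xi|^{2+\eps}).
$$
Now $0$ is a simple isolated eigenvalue of $A_0$. By perturbation theory, for $|\xi|\le\delta$ with $\delta$ small, the lowest eigenvalue of $A_\xi$ is simple and equals
$$
\Lambda(\xi)=\sigma^2\xi^2+O(|\xi|^{2+\eps}).
$$
The rest of the spectrum stays away from $0$, and the eigenprojection differs by $O(\xi^2)$ from the projection $\Pi$ onto $\varphi$. For $|\xi|>\delta$ we have $A_\xi\ge\Lambda(\delta)>0$, and always $A_\xi\ge|\xi|^\alpha-\lambda_0$. It follows that
\begin{equation}\label{E:resolvent}
(q+A_\xi)^{-1}=\frac{\1_{\{|\xi|\le\delta\}}}{q+\Lambda(\xi)}\,\Pi+O(1)
\end{equation}
in operator norm, uniformly for $q\in[0,1]$ and $\xi\ne0$.

For $x\in\Omega_0$, the Fourier transform in $y_1$ of $\varphi(y')\tilde p(1,x,y)$ is $e^{-i\xi x_1}k_\xi^x(y')$, where
$$
k^x_\xi(y'):=\frac{e^{-A_\xi}(x',y')}{\varphi(x')}=\frac{e^{\lambda_0}}{\varphi(x')}\int\cos(\xi s)\,p_\Omega\big(1,(0,x'),(s,y')\big)\,ds .
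$$
This element of $L^2(B')$ depends continuously on $x'$. By \eqref{E:free} and $\beta>3$, we have $\ip{k_\xi^x,\varphi}=1+O(\xi^2)$. Writing $e^{-A_\xi}=e^{-A_\xi/2}e^{-A_\xi/2}$ shows that $\|k_\xi^x\|\le Ce^{-|\xi|^\alpha/2}$. So \eqref{E:resolvent} gives
$$
(q+A_\xi)^{-1}k_\xi^x=\frac{\1_{\{|\xi|\le\delta\}}}{q+\Lambda(\xi)}\,\varphi+O(e^{-|\xi|^\alpha/2})\qquad\hbox{in }L^2(B').
$$
Part (a) follows by Plancherel's theorem. The same theorem gives, for $x,y\in\Omega_0$,
$$
\int_0^\infty e^{-qt}\tilde p(t+2,x,y)\,dt=\frac1{2\pi}\int\cos(\xi(x_1-y_1))\Big(\frac{\1_{\{|\xi|\le\delta\}}}{q+\Lambda(\xi)}+e_q(\xi,x',y')\Big)d\xi .
$$
Here $|e_q|\le Ce^{-|\xi|^\alpha/2}$, and for $\xi\ne0$ the function $e_q$ is continuous in $(q,x',y')$ up to $q=0$. Let $r$ be the contribution of $e_0$, and put
$$
\kappa(q):=\frac{e^{-2q}}{2\pi}\int_{-\delta}^\delta\frac{d\xi}{q+\Lambda(\xi)},\qquad a(s):=\frac1{2\pi}\int_{-\delta}^\delta\frac{1-\cos\xi s}{\Lambda(\xi)}\,d\xi .
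$$
This gives the expansion in (b). The decay of $r$ follows from the Riemann--Lebesgue lemma, and is uniform because $(x',y')$ ranges over a compact set. The limits of $a'$ follow from the same lemma and Dirichlet's integral, since $\xi/\Lambda(\xi)-1/(\sigma^2\xi)=O(|\xi|^{\eps-1})$ is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:obstacle}]
Write $T=T_K$. On $\Omega_0\times\Omega_0$, let $w_q:=u^q-\kappa(q)$ and
$$
w(x,y):=\int_0^2\tilde p(t,x,y)\,dt-a(x_1-y_1)+r(x,y).
$$
Write $wf(x):=\int w(x,y)f(y)\,m(dy)$. Since $a$ is Lipschitz,
\begin{equation}\label{E:wf}
wf_z(x)=-a(x_1-z)+O(1)\qquad\hbox{uniformly in }z\in\R\hbox{ and }x\in\Omega_0 .
\end{equation}
By the strong Markov property, the kernel of $G_K^q$ is
$$
g_K^q(x,y)=w_q(x,y)-\E_x\big[e^{-qT}w_q(Y_T,y)\big]+N_q(x),\qquad N_q(x):=\kappa(q)\big(1-\E_xe^{-qT}\big).
$$
Integrate in $y$ against $f_0\,dm$. The left side vanishes, because $f_0$ is supported in $K$. So $N_q$ stays locally bounded on $\Omega_0$ as $q\downarrow0$. Since $\kappa(q)\to\infty$, this forces $T<\infty$ a.s., and then
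$$
N_q(x)\to N(x):=\E_x\,wf_0(Y_T)-wf_0(x)=a(x_1)+O(1).
$$
Here and below, error terms may depend on $K$. For distinct $x,y\in\Omega_0\setminus K$, the Green function of the killed process is therefore
\begin{equation}\label{E:Green}
g_K(x,y)=w(x,y)-\E_x\,w(Y_T,y)+N(x).
\end{equation}
We denote the corresponding operator by $G_K$.

By \eqref{E:free}, the first term in $w(x,y)$ is $O(|x-y|^{-\beta})$. Letting $y_1\to\pm\infty$ in \eqref{E:Green} with $y\in\Omega_0$, we obtain
\begin{equation}\label{E:H}
H_\pm^K(x):=\lim_{y_1\to\pm\infty}g_K(x,y)=N(x)\pm\frac{x_1-\E_xY^1_T}{2\sigma^2}=\frac{x_1^\pm}{\sigma^2}+o(|x_1|).
\end{equation}
The convergence is uniform in $y'$ and for bounded $x$, and the last equality refers to $|x_1|\to\infty$. Define $\ell_\pm^K(f):=\int H_\pm^Kf\,dm$. This proves (ii).

\medskip
\emph{Proof of} (i). Write $\ell_\pm=\ell_\pm^K(f)$. The integral in (i) equals $\|G_K^qf\|^2_{L^2(m)}$. Since $(1-e^{-s})^2\le s$, the quantity $\|(1-\tilde P_1)G_K^qf\|^2_{L^2(m)}$ is at most the Dirichlet form of $Y$ evaluated at $G^q_Kf$. That in turn is at most $\ip{f,G_Kf}_{L^2(m)}$, which is finite by \eqref{E:Green}. So we may replace $G_K^qf$ by $\tilde P_1G_K^qf$.

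We have $G_K^qf=U^q\eta_q$, where $\eta_q:=fm-\E_{fm}[e^{-qT};Y_T\in\cdot\,]$. These measures have total variation at most $2$ and lie in a fixed compact subset of $\Omega_0$. By \eqref{E:H},
$$
\frac{\eta_q(\Omega)}{\sqrt q}=\frac{\int N_qf\,dm}{\sqrt q\,\kappa(q)}\to\sigma(\ell_++\ell_-),\qquad\int x_1\,\eta_q(dx)\to\sigma^2(\ell_+-\ell_-).
$$
In particular, $|\hat\eta_q(\xi)|\le C(\sqrt q+|\xi|)$. Substitute $\xi=\sqrt q\,s$ in Lemma \ref{L:kernel}(a). By dominated convergence,
$$
\sqrt q\,\|\tilde P_1U^q\eta_q\|^2_{L^2(m)}\to\frac1{2\pi}\int\frac{\sigma^2(\ell_++\ell_-)^2+\sigma^4s^2(\ell_+-\ell_-)^2}{(1+\sigma^2s^2)^2}\,ds=\frac\sigma2(\ell_+^2+\ell_-^2).
$$

\medskip
\emph{Proof of} (iii). By reflection it suffices to treat $z\to+\infty$. For $0\le r\le1/2$, let $F:=\overline{B(ze_1,r)}$, let $T_F$ be its entrance time, and put
$$
\theta(z,r):=\P_{f_zm}(T_F<T).
$$
Then $\theta(z,1/2)=1$, and $\theta(z,0)=0$ because points are polar.

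The function $\theta(z,\cdot)$ is continuous. Indeed, $T_F$ is a.s.\ continuous from the right in $r$ by quasi-left continuity. It is a.s.\ continuous from the left because every point of a closed ball is regular for its interior. These properties of $X$ pass to $Y$ by local absolute continuity, and $T_F\ne T<\infty$ a.s. So we can choose $r=r(z)\in(0,1/2)$ with $\theta(z,r)=1-\vartheta$.

With this choice, the strong Markov property gives
\begin{equation}\label{E:difference}
g_K(x,y)-g_{K(z)}(x,y)=\E_x\big[g_K(Y_{T_F},y);\,T_F<T\big].
\end{equation}
The left side is symmetric in $x$ and $y$. Therefore
$$
\E_{fm}\big[G_Kf_z(Y_{T_F});\,T_F<T\big]=\E_{f_zm}\big[G_Kf(Y_{T_F});\,T_F<T\big].
$$
Uniformly on $F$, we have $G_Kf_z=2a(z)+O(1)=(1+o(1))z/\sigma^2$ by \eqref{E:wf} and \eqref{E:Green}, and $G_Kf\to\ell_+^K(f)$ by \eqref{E:H}. Hence
\begin{equation}\label{E:hit}
\frac z{\sigma^2}\,\P_{fm}(T_F<T)\to(1-\vartheta)\,\ell_+^K(f).
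\end{equation}
Finally, for fixed $z$, let $y_1\to\pm\infty$ in \eqref{E:difference} and integrate against $f\,dm$:
$$
\ell_\pm^K(f)-\ell_\pm^{K(z)}(f)=\E_{fm}\big[H_\pm^K(Y_{T_F});\,T_F<T\big].
$$
On $F$ we have $H_+^K=(1+o(1))z/\sigma^2$ and $H_-^K=o(z)$, by \eqref{E:H}. Together with \eqref{E:hit}, this proves (iii).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} 74 (2021), 453--477.
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains. \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1997), 69--94.
\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.} 38 (2010), 1901--1923.
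\bibitem{BKLP} K. Bogdan, P. Knosalla, {\L}. Le\.zaj and D. Pilarczyk, Self-similar solution for fractional Laplacian in cones. \emph{Electron. J. Probab.} 29 (2024).
\bibitem{B KK-placeholder}\label{skip}
\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions. \emph{Probab. Theory Related Fields} 140 (2008), 345--381.
\bibitem{BPW} K. Bogdan, Z. Palmowski and L. Wang, Yaglom limit for stable processes in cones. \emph{Electron. J. Probab.} 23 (2018), no. 11.
\bibitem{CC} S. Cao and Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces. arXiv:2410.20719.
\bibitem{CKW} X. Chen, P. Kim and J. Wang, Two-sided Dirichlet heat kernel estimates of symmetric stable processes on horn-shaped regions. arXiv:2101.12513.
\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian. \emph{J. Eur. Math. Soc.} 12 (2010), 1307--1329.
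\bibitem{CT} Z.-Q. Chen and J. Tokle, Global heat kernel estimates for fractional Laplacians in unbounded open sets. arXiv:0906.1234.
\bibitem{Da} E. B. Davies, Non-Gaussian aspects of heat kernel behaviour. \emph{J. London Math. Soc.} 55 (1997), 105--125.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{Ko} G. Kozma, A graph counterexample to Davies' conjecture. \emph{Rev. Mat. Iberoam.} 30 (2014), 1--12.
\bibitem{Kw} M. Kwa\'snicki, Intrinsic ultracontractivity for stable semigroups on unbounded open sets. \emph{Potential Anal.} 31 (2009), 57--77.
\bibitem{KMPW} M. Kwa\'snicki, P. Mariano, H. Panzo and J. Wang, Large time behavior of L\'evy processes and their nonlocal Schr\"odinger semigroups. arXiv:2610.05698.
\bibitem{Li} B. Li, A two-ended warped product manifold does not satisfy the strong ratio limit property. arXiv:2611.39394.
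\bibitem{Pi} Y. Pinchover, On Davies' conjecture and strong ratio limit properties for the heat kernel. In \emph{Potential Theory in Matsue}, Adv. Stud. Pure Math. 44 (2006), 339--352.
\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. \emph{J. Math. Pures Appl.} 101 (2014), 275--302.
\bibitem{Si} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator. \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.
\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed. Springer, 1976.
\bibitem{Uc} K. Uchiyama, Asymptotic behaviour of a random walk killed on a finite set. \emph{Potential Anal.} 46 (2017), 689--703.
\end{thebibliography}

\end{document}
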